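\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\G}{{\cal G}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\J}{{\cal J}}
\newcommand{\W}{{\cal W}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Sd}{\mathsf{S}}

\title{\large\bf A rule of signs for orbits and tsectors in an arbitrary
exceptional direction of a degenerate singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an isolated singular point of a planar analytic vector field and one
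of its exceptional directions. Zhang, Chen and Zhang counted the orbits and the
tangential sectors in an irregular direction under conditions on two Newton
polygons, which force a certain Lie-bracket to be semi-definite. We count them
with no condition at all. We write down one analytic function, a fixed
differential polynomial in the components of the field, and form the Newton
polygon of the field along the real part of each of its roots. The vertex
coefficients of these polygons give a finite sequence of signs. Its sign changes
determine the number of orbits and the numbers and order of the elliptic,
hyperbolic and parabolic tangential sectors. No recursion on the vector field is
involved. We deduce a criterion for monodromy and sharp bounds for the number of
sectors, and we settle the critical case left open by those authors.

\vskip 0.2cm
{\bf AMS (2020) subject classification:} 34C05; 34A26.
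\end{abstract}

\baselineskip 15pt
\parskip 6pt

\tableofcontents

\section{Introduction}

Near an isolated singular point of a planar analytic vector field, either the
orbits turn around the point, or a neighborhood splits into finitely many
elliptic, hyperbolic and parabolic sectors. The degree of the lowest terms
bounds the number of sectors (\cite{Ben,SS}). When the linear part vanishes,
however, the exact number may depend on terms of arbitrarily high degree.

Let $O:(0,0)$ be an isolated singular point of the real analytic system
\begin{equation}
\dot x={\cal X}(x,y),\qquad \dot y={\cal Y}(x,y),
\label{sys}
\end{equation}
whose lowest terms have degree $m$. In polar coordinates, after division by
$\rho^{m-1}$, it reads
\begin{equation}
\dot\rho=\rho\,\Hh(\rho,\theta),\qquad \dot\theta=\G(\rho,\theta).
\label{polar}
\end{equation}
The functions $G_0:=\G(0,\cdot)$ and $H_0:=\Hh(0,\cdot)$ do not both vanish
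identically, and $\G$ and $\Hh$ have no common zero for small $\rho>0$. We
assume $\Hh\not\equiv0$, since otherwise $O$ is a center. A zero of $G_0$ is an
{\it exceptional direction}, called {\it irregular} if $H_0$ also vanishes
there. We place the direction under study at $\theta=0$.

Following Zhang, Chen and Zhang \cite{ZCZ}, a sector is called a {\it tsector}
in this direction if every angular neighborhood of the direction contains a
subsector of the same type. One speaks of e-, h- and p-tsectors according to the
type. Adjacent p-tsectors are merged, and a p-tsector next to an e-tsector is
absorbed into it. The two questions of \cite{ZCZ} ask for
\begin{description}
\item[(Q1)] the number $\eta_O$ of orbits tending to $O$ in the direction $\theta=0$;
\item[(Q2)] the numbers $\Ss^e_O$, $\Ss^h_O$ and $\Ss^p_O$ of e-, h- and p-tsectors there.
\end{description}

The difficulty goes back to Frommer \cite{Fro}. The real branches of $\Hh=0$ cut
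a neighborhood of the direction into {\it Z-sectors}. Depending on how the flow
crosses its two sides, a Z-sector contains infinitely many orbits tending to $O$
(Class I), one or infinitely many (Class II), or none or infinitely many
(Class III); see \cite{SC,ZZF}. One has to decide the last two alternatives.

Earlier answers are of two kinds. The first kind is recursive: one transforms
the field, finds the new singular points, and starts again at each of them.
This is Frommer's process, whose length was studied by Andreev \cite{And} and by
Andreev and Stepanova \cite{AS}, and it is the method of blowing-up
(\cite{Sei,Dum}). Medvedeva's criterion for monodromy \cite{Med} and J.~Zhang's
recent expansions of characteristic orbits \cite{Zh} also rest on
desingularization. Such methods handle any one given system, but each step
depends on the outcome of the previous one.

The second kind consists of closed criteria under hypotheses. Brunella and Miari
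\cite{BM} treat Newton non-degenerate fields; see \cite{DOP,FGM} for recent work
under conditions of that type. The closest work to ours is \cite{ZCZ}. Its
Theorems 2.1 and 2.2 answer {\bf(Q1)} and {\bf(Q2)} when the Newton polygons of
$\G$ and $\Hh$ satisfy conditions on parities, on real roots and on their last
edges. These conditions imply that the Lie-bracket
$$
B:=[\G,\Hh]_\theta=\G_\theta\Hh-\G\Hh_\theta
$$
is semi-definite. As a result, e-tsectors and h-tsectors never occur together in
that setting. One critical case remains undecided even there
(\cite[Remark~2.2]{ZCZ}).

In this paper we answer {\bf(Q1)} and {\bf(Q2)} by a closed rule that holds for
every system \eqref{sys} and every exceptional direction. Instead of
restricting the sign of $B$, we differentiate $B/\Hh^2$ along the flow. The
numerator of the derivative is
\begin{equation}
\J:=\Hh\,{\cal Z}(B)-2B\,{\cal Z}(\Hh),\qquad
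{\cal Z}:=\rho\Hh\,\partial_\rho+\G\,\partial_\theta .
\label{J}
\end{equation}
The main observation (Lemma~\ref{lm:affine}) is that the roots of $\Hh\J$ locate
in advance every point at which a recursive method would have a decision to
make. Away from them the desingularized equation is affine to leading order near
each of its zeros. It is then enough to know how the flow crosses the curves
$\theta=\operatorname{Re}\omega\pm\rho^t$, where $\omega$ is a root of $\Hh\J$,
and this is read from vertices of Newton polygons. The only expansions needed
are those of the roots of this one known function.

Several ingredients are classical. The Newton polygon of a differential
equation, with its linear functions at the vertices, is due to Fine \cite{Fine}
and J.~Cano \cite{Cano}. Real parts of complex roots are a standard device in
real singularity theory. Our way of reading sectors from a word imitates the
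familiar rule for the nodes and saddles on a blown-up circle. Auxiliary curves,
namely polar curves, are also used to study the resolution of complex foliations
(\cite{CCM}). To our knowledge the use of $\J$ and the resulting rule are new.

Section 2 states the rule (Theorem~\ref{th:main}) and four corollaries.
Section 3 studies the equation along a root of $\Hh\J$. Section 4 decides every
Z-sector, and section 5 completes the proofs. Section 6 gives examples, one of
which shows that a clause of \cite[Theorem~2.2]{ZCZ} needs correction. No result
of \cite{ZCZ} is used in our proofs.

\section{Results in exceptional directions}

Statements about functions of $\rho$ are meant for all small $\rho>0$. We put
$$
D:=\rho\frac{d}{d\rho},\qquad F:=\frac{\G}{\Hh},\qquad
{\cal D}:=\rho\,\partial_\rho+F\,\partial_\theta .
$$
Where $\Hh\ne0$, the orbits are the graphs of the solutions of $D\theta=F$, and
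\begin{equation}
F_\theta=B/\Hh^2,\qquad {\cal D}F_\theta=\J/\Hh^4 .
\label{DF}
\end{equation}

\subsection{Base arcs, Newton polygons and the word}

By the theorems of Weierstrass and Puiseux (\cite{KP}), a nonzero analytic
function at $(\rho,\theta)=(0,0)$ has the form
$\rho^pU\prod_k(\theta-\omega_k(\rho))$. Here $U(0,0)\neq0$, and the $\omega_k$
are convergent Puiseux series with complex coefficients and $\omega_k(0)=0$. We
call them the {\it roots} of the function. The real ones are its {\it real
branches}. An {\it arc} is a convergent real Puiseux series vanishing at $0$.

Let $\W:=\Hh\J$ if $\J\not\equiv0$, and $\W:=\Hh$ otherwise. Choose a nonempty
finite set of arcs
$$
\varphi_1<\cdots<\varphi_n
$$
that contains the real part of every root of $\W$. We call them the {\it base
arcs}. For $1\le r<n$ let $\nu_r$ be the order in $\rho$ of
$\varphi_{r+1}-\varphi_r$, and put $\nu_0=\nu_n=0$.

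For a base arc $\varphi$ we expand
\begin{equation}
\begin{aligned}
\G(\rho,\varphi+u)-\Hh(\rho,\varphi+u)\,D\varphi&=\sum a_{ij}\rho^iu^j,\\
u\,\Hh(\rho,\varphi+u)&=\sum b_{ij}\rho^iu^j,
\end{aligned}
\label{ab}
\end{equation}
where the exponents $i\ge0$ have a common denominator. Let ${\cal N}_\varphi$ be
the Newton polygon of the set of those $(i,j)$ with $(a_{ij},b_{ij})\ne(0,0)$.
For $t>0$, its {\it $t$-component} is the vertex or edge on which $i+tj$ is
smallest. We call $t$ {\it critical} for $\varphi$ if this component is an edge,
or is a vertex at which $a_{ij}=tb_{ij}$. There are finitely many critical values.

For a curve $\theta=\psi(\rho)$ put
$$
\tau(\psi):=\sgn\big(\G(\rho,\psi)-\Hh(\rho,\psi)D\psi\big),\qquad
\sigma(\psi):=\tau(\psi)\,\sgn\Hh(\rho,\psi).
$$
Thus $\tau(\psi)=1$ if the flow crosses $\psi$ upward, and
$\sigma(\psi)=\sgn(F-D\psi)$. If $t$ is not critical and $(i,j)$ is the
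$t$-component, then \eqref{ab} gives
\begin{equation}
\tau(\varphi\pm\rho^t)=\sgn\big((\pm1)^j(a_{ij}-t\,b_{ij})\big).
\label{vertex}
\end{equation}
Fix a small $\delta>0$ and define the {\it end arcs}
$\psi_\pm:=\pm(\delta-\sqrt\rho)$. They satisfy
$$
\tau(\psi_\pm)=\sgn G_0(\pm\delta)\ \mbox{ if }G_0\not\equiv0,\qquad
\sigma(\psi_\pm)=\pm1\ \mbox{ if }G_0\equiv0 .
$$
The {\it test arcs} are the two end arcs and the curves
$$
\varphi_r-\rho^t\ \ (t>\nu_{r-1}),\qquad \varphi_r+\rho^t\ \ (t>\nu_r),
$$
with $t$ not critical for $\varphi_r$. They are totally ordered. The signs
$\tau$ and $\sigma$ are constant while $t$ runs through an interval free of
critical values. Keeping one test arc for each maximal such interval, together
with the end arcs, we obtain a finite list.

Read this list upward. Whenever $\tau$ changes between two neighbors, write
\begin{center}
the letter $\N$ if the lower one has $\sigma=-1$,\quad
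the letter $\Sd$ if it has $\sigma=+1$.
\end{center}
The result is the {\it word} $\w$ of the direction. The letters stand for node
and saddle. If two neighbors are separated by a real branch of $\Hh$, then both
have $\tau$ equal to the sign of $\G$ on that branch. So every letter comes from
two arcs of one Z-sector, with $\sigma$ equal to $(-1,+1)$ for $\N$ and to
$(+1,-1)$ for $\Sd$.

If $G_0\equiv0$, the highest vertex of each ${\cal N}_\varphi$ has $a_{ij}=0$.
Hence
\begin{equation}
\sigma(\varphi_1-\rho^t)=+1,\qquad \sigma(\varphi_n+\rho^t)=-1
\qquad\mbox{for small }t>0 .
\label{outer}
\end{equation}
In this case each end arc contributes a letter $\N$, and we let $\w^\circ$ be
$\w$ without its first and last letters. If $G_0\not\equiv0$ we put
$\w^\circ:=\w$.

\subsection{Main theorem}

\begin{thm}
Let $\theta=0$ be any exceptional direction of an isolated singular point $O$ of
the analytic system \eqref{sys}, and let $\w$ be its word.
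\begin{description}
\item[(i)] If $\w^\circ$ contains the letter $\N$, then $\eta_O=+\infty$.
Otherwise $\eta_O$ is the length of $\w^\circ$.
\item[(ii)] $\Ss^e_O$ and $\Ss^h_O$ are the numbers of pairs of consecutive
letters of $\w$ equal to $\N\N$ and to $\Sd\Sd$ respectively.
\item[(iii)] Cut $\w$ in the middle of every pair $\Sd\Sd$. Then $\Ss^p_O$ is
the number of pieces that contain $\N$ but not $\N\N$.
\end{description}
The tsectors follow one another in the same order as these pairs and pieces.
\label{th:main}
\end{thm}

The word depends on the choice of base arcs, but by the theorem these numbers do
not. The proof uses only the properties of $\G$ and $\Hh$ listed below
\eqref{polar}. One may therefore replace polar coordinates by the chart
$x=\rho$, $y=\rho\theta$, in which a polynomial system stays polynomial.

\begin{rmk}
{\rm
Complex roots can be avoided. The proof needs only that the real branches of
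$\Hh$ are base arcs, and that each real limit $c$ of $(\omega-\varphi)/\rho^t$,
with $\omega$ a root of $\W$ and $\varphi$ a base arc, is also attained with a
base arc in place of $\omega$. If exactly $k$ roots of $\W$, counted with
multiplicity, give the limit $c$, then exactly one root of
$\partial_\theta^{k-1}\W$ does, and that root is real. So one may take as base
arcs $0$ and the real branches of $\W,\partial_\theta\W,\dots,
\partial_\theta^{M-1}\W$, where $M$ is the number of roots of $\W$.
}
\end{rmk}

\subsection{Corollaries}

The words of all directions together describe the whole singular point.

\begin{cor}
Suppose $G_0\not\equiv0$, and join the words of all exceptional directions
counterclockwise into a cyclic word. Then $O$ is monodromic, that is, no orbit
tends to $O$ in a definite direction, if and only if this word is empty.
Otherwise the numbers of elliptic and hyperbolic sectors at $O$ are the numbers
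of its pairs $\N\N$ and $\Sd\Sd$.
\label{cor:global}
\end{cor}

The next bounds are directional analogues of Bendixson's. Let $\ell$ and
$\tilde\ell$ be the orders of $G_0$ and $H_0$ at $\theta=0$, one of which may be
infinite.

\begin{cor}
We have $\Ss^e_O+\Ss^h_O\le\min\{\ell-1,\tilde\ell\}$. If $\eta_O$ is finite,
then $\eta_O\le\min\{\ell,\tilde\ell+1\}$. For every $k\ge1$, every sequence of
$k$ tsectors, each prescribed to be elliptic or hyperbolic, occurs for a
polynomial system with $\ell-1=\tilde\ell=k$.
\label{cor:bound}
\end{cor}

We turn to the setting of \cite{ZCZ}. Let $n_\G$ and $n_\Hh$ be the numbers of
distinct real branches of $\G$ and $\Hh$.

\begin{cor}
Suppose that $\G\not\equiv0$ and that $B$ does not change sign near $(0,0)$ in
$\rho>0$.
\begin{description}
\item[(ia)] If $G_0\not\equiv0$ and $B\le0$, then $\eta_O=n_\G$,
$\Ss^h_O=\max\{0,n_\G-1\}$ and $\Ss^e_O=\Ss^p_O=0$.
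\item[(ib)] If $G_0\not\equiv0$ and $B\ge0$, all four numbers vanish when
$n_\G=0$. Otherwise $\eta_O=+\infty$, $\Ss^e_O=n_\G-1$, $\Ss^h_O=0$ and
$\Ss^p_O=\max\{0,2-n_\G\}$.
\item[(iia)] If $G_0\equiv0$ and $B\le0$, then $\eta_O=n_\Hh+1$, $\Ss^e_O=0$,
$\Ss^h_O=n_\Hh$ and $\Ss^p_O=\min\{2,n_\Hh+1\}$.
\item[(iib)] If $G_0\equiv0$ and $B\ge0$, then $\Ss^e_O=n_\Hh$, $\Ss^h_O=0$ and
$\Ss^p_O=\max\{0,1-n_\Hh\}$. Moreover $\eta_O=+\infty$ if $n_\Hh\ge2$.
\end{description}
\label{cor:semi}
\end{cor}

Under the hypotheses of \cite[Theorems 2.1 and 2.2]{ZCZ}, Lemmas 5.3--5.5 of
that paper show that $B$ is semi-definite and identify $n_\G$ and $n_\Hh$ with
the numbers $N(\G)$ and $N(\Hh)$ used there. The formulas then agree, except that
we count one p-tsector in case {\bf(ib)} with $n_\G=1$ and in case {\bf(iia)}
with $n_\Hh=0$, where the orbits form a single fan.

In case {\bf(iib)} with $n_\Hh\le1$, the number $\eta_O$ is given by
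Theorem~\ref{th:main}. The critical case of \cite{ZCZ} belongs here, and it has
an explicit answer.

\begin{cor}
Suppose that $G_0\equiv0$, $B\ge0$, and $\Hh$ has exactly one real branch
$\alpha=c_1\rho^t+o(\rho^t)$, where $c_1\ne0$. Write
$$
\G(\rho,\rho^ty)=\rho^p(g(y)+o(1)),\qquad \Hh(\rho,\rho^ty)=\rho^q(h(y)+o(1))
$$
with nonzero polynomials $g$ and $h$. Assume that
\begin{description}
\item[(a)] $g$ and $h$ have no common nonzero real root;
\item[(b)] whenever $0<s<t$ and the $s$-components of the Newton polygons of
$\G$ and $\Hh$ are vertices, these vertices have different ordinates.
\end{description}
Then $\eta_O=+\infty$ if $p>q+t$, and $\eta_O=0$ if $p<q+t$. If $p=q+t$, then
$\eta_O=+\infty$ when $g(y)-t\,y\,h(y)$ has a nonzero real root, and $\eta_O=0$
otherwise.
\label{cor:crit}
\end{cor}

\begin{rmk}
{\rm
These assumptions hold in subcase (iib) of \cite[Theorem~2.2]{ZCZ} with
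$N(\Hh)=1$. Condition (Q) of that paper gives {\bf(a)}, and its condition (P2)
gives {\bf(b)}. In its notation $t=-1/\xi$, $p=u(\G,\xi)$ and $q=u(\Hh,\xi)$.
The case left open in \cite[Remark~2.2]{ZCZ} has $p=q+t$. It was expected there
to involve the remainder parts of $\G$ and $\Hh$, but the principal parts
suffice.
}
\end{rmk}

\section{Desingularization along a base arc}

\subsection{The rescaled equation}

Fix a base arc $\varphi$ and $t>0$. Let $\mu$ be the value of $i+tj$ on the
$t$-component of ${\cal N}_\varphi$. Summing over that component, put
$$
K_t(y):=\sum(a_{ij}-tb_{ij})\,y^j,\qquad Q_t(y):=\sum b_{ij}\,y^{j-1}.
$$
These polynomials are not both zero. The substitution $\theta=\varphi+\rho^ty$
turns $\Hh D\theta=\G$ into
\begin{equation}
\widehat Q(\rho,y)\,Dy=\widehat K(\rho,y),
\label{resc}
\end{equation}
where $\widehat Q:=\rho^{t-\mu}\Hh$ and
$\widehat K:=\rho^{-\mu}\big(\G-\Hh\,(D\varphi+t\rho^ty)\big)$. There is
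$\kappa_0>0$ such that
\begin{equation}
|\widehat Q-Q_t|+|\widehat K-K_t|\le\rho^{\kappa_0}
\qquad\mbox{for }|y|\le\rho^{-\kappa_0}.
\label{err}
\end{equation}
Indeed, the terms of \eqref{ab} off the component satisfy
$i+tj\ge\mu+\kappa_1$ for some $\kappa_1>0$. For $|y|\le\rho^{-\kappa}$, such a
term contributes at most its coefficient times $\rho^{\,i+(t-\kappa)j-\mu}$.
This exponent is at least $(1-\kappa/t)(\mu+\kappa_1)-\mu$, which exceeds
$\kappa_1/2$ for small $\kappa$. Absolute convergence gives \eqref{err}.

We also write $\widehat Q=\rho^e(h(y)+o(1))$ with $e\ge0$ and a nonzero
polynomial $h$. If $Q_t\not\equiv0$, then $e=0$ and $h=Q_t$.

Call a real number $c$ {\it marked}, for the pair $(\varphi,t)$, if
$(\varphi'-\varphi)/\rho^t\to c$ for some base arc $\varphi'$. In that case,
\begin{equation}
\mbox{the polynomials of $(\varphi',t)$ are $K_t(y+c)$ and $Q_t(y+c)$.}
\label{shift}
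\end{equation}
To see this, put $z:=(\varphi'-\varphi)/\rho^t$. The new variable $y-z$ satisfies
$\widehat Q\,D(y-z)=\widehat K-\widehat Q\,Dz$, while $z\to c$ and $Dz\to0$.

\subsection{The role of $\J$}

\begin{lm}
Suppose that $K_t\not\equiv0$ has a real root $c$ which is not marked. Then
$$
K_t(y)/h(y)=\lambda\,(y-c)
$$
for a constant $\lambda\neq0$. If $\lambda<0$, at most one solution of
\eqref{resc} tends to $c$ as $\rho\to0$.
\label{lm:affine}
\end{lm}

{\bf Proof.}
Since $0$ is marked, $c\ne0$. So $K_t$ has at least two terms and $t$ is
rational. Then $\widehat Q$ and $\widehat K$ are analytic in $\rho^{1/d}$ and $y$
for some integer $d$. If $\omega$ is a root of $\W$ and
$(\omega-\varphi)/\rho^t\to c$, the same holds for $\operatorname{Re}\omega$,
which is a base arc. Hence no root of $\W$ has this property.

By Hurwitz's theorem applied to $\Hh$, it follows that $h(c)\ne0$. Near $y=c$,
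equation \eqref{resc} thus becomes
$$
Dy=\widehat f(\rho,y):=\rho^{-e}\widetilde f(\rho^{1/d},y),
$$
where $\widetilde f$ is holomorphic at $(0,c)$ and $\widetilde f(0,y)=f(y):=K_t(y)/h(y)$.
We have $F=D\varphi+\rho^t(ty+\widehat f)$, so $F_\theta=t+\widehat f_y$. In the
coordinates $(\rho,y)$ the operator ${\cal D}$ is
$\rho\partial_\rho+\widehat f\partial_y$. By \eqref{DF},
$$
\rho^{2e}\frac{\J}{\Hh^4}
=\rho^{2e}\big(\rho\widehat f_{y\rho}+\widehat f\,\widehat f_{yy}\big)
=-e\rho^ef'+ff''+o(1)=ff''+o(1),
$$
uniformly on a complex disc around $c$. The last equality holds because
$e\rho^e\to0$ for every $e\ge0$.

Suppose $f''\not\equiv0$. Then $ff''$ vanishes at $c$ but not identically. So
$\J\not\equiv0$, and by Hurwitz's theorem $\J$ has a root $\omega$ with
$(\omega-\varphi)/\rho^t\to c$. This was excluded above. Therefore $f$ is affine.
It is nonzero and vanishes at $c$, so $f=\lambda(y-c)$ with $\lambda\ne0$.

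If $\lambda<0$, then $\widehat f_y<0$ near $c$. The positive difference of two
solutions tending to $c$ would increase as $\rho$ decreases, which is impossible.
\qquad$\Box$

\subsection{Signs at the ends of an unmarked interval}

The {\it gap} above $\varphi_r$ is the region between $\varphi_r$ and
$\varphi_{r+1}$, or between $\varphi_n$ and $\psi_+$ if $r=n$. The function $\Hh$
has no zero in it. Take $\varphi=\varphi_r$ and $t>0$ with $t\ge\nu_r$. For small
$\kappa>0$ put $\psi^-:=\varphi_r+\rho^{t+\kappa}$ and
$$
\begin{array}{lll}
c_+:=+\infty, & \psi^+:=\varphi_r+\rho^{t-\kappa} & \mbox{if }t>\nu_r,\\[2pt]
c_+:=\lim(\varphi_{r+1}-\varphi_r)/\rho^t, & \psi^+:=\varphi_{r+1}-\rho^{t+\kappa} & \mbox{if }t=\nu_r .
\end{array}
$$
Then $\psi^-<\psi^+$ are test arcs in the gap, and the interval $I:=(0,c_+)$ has
no marked point.

\begin{lm}
Suppose that $\Hh>0$ in the gap. If $K_t\le0$ near the left end of $I$, then
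$\tau(\psi^-)=-1$. If $K_t\ge0$ near the right end of $I$, then $\tau(\psi^+)=+1$.
\label{lm:ends}
\end{lm}

{\bf Proof.}
We have $Q_t\ge0$ on $I$. Let $(i,j)$ be the lowest vertex of the $t$-component,
with coefficients $(a,b)\neq(0,0)$. This vertex is the $(t+\kappa)$-component.
The signs of $K_t$ and $Q_t$ for small $y>0$ give $a-tb\le0$ and $b\ge0$. Hence
$a-(t+\kappa)b<0$, and \eqref{vertex} gives $\tau(\psi^-)=-1$.

If $c_+=+\infty$, use the highest vertex. Now $a-tb\ge0$ and $b\ge0$, so
$a-(t-\kappa)b>0$.

If $c_+<+\infty$, use the lowest vertex of the $t$-component of
${\cal N}_{\varphi_{r+1}}$. By \eqref{shift}, both polynomials of
$(\varphi_{r+1},t)$ are nonnegative for small $y<0$. Hence $(-1)^j(a-tb)\ge0$ and
$(-1)^{j-1}b\ge0$, so $(-1)^j(a-(t+\kappa)b)>0$.
\qquad$\Box$

\section{Orbits in Z-sectors}

Consider the wedge $\Omega:=\{0<\rho<\epsilon,\ \psi_-<\theta<\psi_+\}$. We take
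$\delta$ and then $\epsilon$ so small that $\Hh$ vanishes in $\Omega$ only on its
real branches, and that each of $G_0$, $H_0$ is either identically zero or has no
zero in $0<|\theta|\le\delta$. We shrink $\epsilon$ whenever finitely many new
curves are introduced.

The real branches of $\Hh$ divide $\Omega$ into Z-sectors. If such a branch is a
side of a Z-sector $Z$, its sign $\sigma$ {\it as a side of $Z$} is the sign of
$\G$ on the branch times the sign of $\Hh$ in $Z$. It equals the sign $\sigma$ of
the nearby test arcs in $Z$. An {\it $O$-curve} is the germ of a solution
$\gamma$ of $D\theta=F$ that stays in one Z-sector for all small $\rho>0$.

\subsection{Elementary properties}

The following facts are classical (cf.\ \cite{SC}).

\begin{lm}
{\bf(i)} Every orbit that tends to $O$ inside $\Omega$ ends with an $O$-curve.

{\bf(ii)} Let $\psi=\varphi+c\rho^t$ lie in $\Omega$, where $\varphi$ is an arc,
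$c\in\mathbb R$ and $t\ge0$. Every $O$-curve $\gamma$ satisfies $\gamma<\psi$,
$\gamma=\psi$ or $\gamma>\psi$. In particular $\gamma$ has a limit as $\rho\to0$.
If $G_0\not\equiv0$, this limit is $0$. If $G_0\equiv0$, every $c$ with
$0<|c|<\delta$ is the limit of an $O$-curve.

{\bf(iii)} Let $\psi<\psi'$ be sides of a Z-sector or curves in it. If each of
the two conditions ``$\psi$ is an $O$-curve or $\sigma(\psi)=-1$'' and
``$\psi'$ is an $O$-curve or $\sigma(\psi')=+1$'' holds, then infinitely many
$O$-curves lie between them. If $\sigma(\psi)=+1$ and $\sigma(\psi')=-1$, then at
least one does.
\label{lm:elem}
\end{lm}

{\bf Proof.}
{\bf(i)} On a real branch of $\Hh$ the function $\G$ has a constant sign. So an
orbit staying in $\Omega$ crosses the branch at most once.

{\bf(ii)} The function $\G(\rho,\psi)-\Hh(\rho,\psi)D\psi$ is a convergent series
in $\rho^{1/d}$ and $\rho^t$. It therefore has a constant sign or vanishes
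identically. In the first case $D(\gamma-\psi)$ has the same sign at all
intersections, so there is at most one. In the second case uniqueness of
solutions applies. If $G_0\not\equiv0$ and the limit of $\gamma$ were nonzero,
then $D\gamma$ would be bounded away from $0$ and $\gamma$ would be unbounded. If
$G_0\equiv0$, the analytic field $\Hh\partial_\rho+(\G/\rho)\partial_\theta$ is
transversal to $\rho=0$ at $(0,c)$.

{\bf(iii)} Orient the orbits by decreasing $\rho$. They cross a curve with
$\sigma=-1$ upward and a curve with $\sigma=+1$ downward. In the first situation
no solution can leave the region between $\psi$ and $\psi'$. In the second, take
a segment $\rho={\rm const}$ across the region. The points whose solutions leave
through $\psi$ and through $\psi'$ form two disjoint nonempty open sets, which
cannot cover the segment.
\qquad$\Box$

\subsection{The test arcs detect every infinite family}

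\begin{prop}
With finitely many exceptions, every $O$-curve $\gamma$ with limit $0$ lies
between two test arcs $\psi<\psi'$ of its own Z-sector such that
$\sigma(\psi)=-1$ and $\sigma(\psi')=+1$. If $G_0\equiv0$, neither of them is an
end arc.
\label{pr:key}
\end{prop}

{\bf Proof.}
We discard the $O$-curves that are base arcs. By Lemma~\ref{lm:elem}{\bf(ii)} we
can compare $\gamma$ with the base arcs and with their midpoints. So some base
arc $\varphi=\varphi_r$ is nearest to $\gamma$ for all small $\rho$. The
statement is invariant under $\theta\mapsto-\theta$ and under reversal of time.
We may thus assume that $u:=\gamma-\varphi>0$ and that $\Hh>0$ in the gap above
$\varphi$. In that gap $\sigma=\tau$. By the same lemma, the limit
$$
t:=\lim_{\rho\to0}\frac{\log u}{\log\rho}\in[\nu_r,+\infty]
$$
exists.

{\bf Case 1:} $0<t<+\infty$.
We use the notation of section 3.3. The function $y:=u/\rho^t$ has a limit
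$c\in[0,+\infty]$, and $c\le c_+/2$ by the choice of $\varphi$. Moreover
\begin{equation}
\rho^\kappa\le y\le\rho^{-\kappa}\qquad\mbox{for every }\kappa>0 .
\label{slow}
\end{equation}
Hence $\psi^-<\gamma<\psi^+$, and it suffices to show $\tau(\psi^\pm)=\pm1$. If
$K_t\equiv0$, this is Lemma~\ref{lm:ends}. Assume $K_t\not\equiv0$.

{\bf(1a)} $0<c<+\infty$. Then $c\in I$. If $K_t(c)\ne0$, then $Dy$ is bounded
away from $0$ by \eqref{resc} and \eqref{err}, and $y$ cannot converge. So
$K_t(c)=0$, and Lemma~\ref{lm:affine} gives $K_t/h=\lambda(y-c)$. We have $h>0$
on $I$, since the real roots of $h$ are marked and $\Hh>0$ in the gap. If
$\lambda>0$, Lemma~\ref{lm:ends} gives both signs. If $\lambda<0$, then $\gamma$
is determined by $(\varphi,t,c)$. Here the $t$-component is an edge and $c$ is a
root of $K_t$, so there are finitely many such triples. We discard these curves.

{\bf(1b)} $c=0$. Let $(i,j)$ be the lowest vertex of the $t$-component, with
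coefficients $(a,b)$. By \eqref{slow}, the errors in \eqref{err} are negligible
against every power of $y$. So \eqref{resc} gives
\begin{equation}
(b+o(1))\,\frac{Dy}{y}=a-tb+o(1),
\label{ind}
\end{equation}
where the first factor is positive. If $a\ne tb$, then $D\log y$ has a constant
sign and is bounded away from $0$, contrary to \eqref{slow}. Hence $a=tb$ and
$b>0$. By \eqref{vertex}, $\tau(\psi^-)=\sgn(-\kappa b)=-1$.

It also follows that $h=Q_t$ and that $K_t/Q_t\to0$ as $y\to0$. So $K_t/h$ is not
of the form $\lambda(y-c_*)$ with $\lambda\ne0$ and $c_*>0$. By
Lemma~\ref{lm:affine}, $K_t$ has no root in $I$. By \eqref{resc}, \eqref{err} and
\eqref{slow}, $Dy$ has the sign of $K_t$ on $I$. Since $y$ is positive and tends
to $0$, this sign is positive. Lemma~\ref{lm:ends} gives $\tau(\psi^+)=+1$.

{\bf(1c)} $c=+\infty$. Then $c_+=+\infty$. Now \eqref{ind} holds with the
highest vertex of the $t$-component, and again $a=tb$ and $b>0$. Hence
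$\tau(\psi^+)=\sgn(\kappa b)=+1$. Also $h=Q_t$ and $K_t/(yQ_t)\to0$ as
$y\to\infty$. By Lemma~\ref{lm:affine}, $K_t$ has no root in $I$. As before, $Dy$
has the sign of $K_t$ on $I$. This sign is negative because $y\to+\infty$ as
$\rho\to0$. Lemma~\ref{lm:ends} gives $\tau(\psi^-)=-1$.

{\bf Case 2:} $t=+\infty$.
Now $u$ is smaller than every power of $\rho$. Let $(i,j)$ be the lowest vertex
of ${\cal N}_\varphi$, with coefficients $(a,b)$. Along $\gamma$,
$$
\Hh\,Du=\rho^iu^j(a+o(1)),\qquad u\Hh=\rho^iu^j(b+o(1)).
$$
If $b\ne0$, then $Du/u$ is bounded and $u$ exceeds a power of $\rho$. So $b=0$.
Then $Du$ has the sign of $a$, and $a>0$ because $u\to0$. If $j=0$, then
$Du\ge C\rho^i$ for some $C>0$, which is again incompatible with the size of $u$.

So $j\ge1$, that is, $\G(\rho,\varphi)=\Hh(\rho,\varphi)D\varphi$. As $\G$ and
$\Hh$ have no common zero, $\Hh(\rho,\varphi)\ne0$. The second series in
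\eqref{ab} then has a term of ordinate $1$, so $j=1$. For large $s$ the test arcs
$\varphi\pm\rho^s$ enclose $\gamma$ and lie in its Z-sector. By \eqref{vertex}
they have $\sigma=\tau=\pm1$.

{\bf Case 3:} $t=0$.
Now $r=n$, $u\to0$, and $u\ge\rho^\kappa$ for every $\kappa>0$. For some
$\kappa_0>0$,
$$
\big(H_0(u)+O(\rho^{\kappa_0})\big)\,Du=G_0(u)+O(\rho^{\kappa_0}).
$$
If $G_0\equiv0$, then $H_0\not\equiv0$ and $Du=O(\rho^{\kappa_0/2})$. This gives
$u=O(\rho^{\kappa_0/2})$, a contradiction. So $G_0\not\equiv0$, and $Du$ has the
sign of $G_0$ on $(0,\delta]$. This sign is positive because $u\to0$, so
$\tau(\psi_+)=+1$. With the highest vertex of ${\cal N}_\varphi$ we have
$(b+o(1))Du/u=a+o(1)$. As in {\bf(1b)}, this forces $a=0$ and $b>0$. Hence
$\tau(\varphi+\rho^\kappa)=-1$ for small $\kappa$, and
$\varphi+\rho^\kappa<\gamma<\psi_+$.
\qquad$\Box$

\subsection{The number of orbits in each Z-sector}

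Let $\w_Z$ and $\w^\circ_Z$ be the parts of $\w$ and $\w^\circ$ that come from a
Z-sector $Z$. Their letters alternate, because they record the successive sign
changes of $\sigma$.

\begin{prop}
The number of $O$-curves with limit $0$ in $Z$ is $0$ if $\w^\circ_Z$ is empty,
$1$ if $\w^\circ_Z=\Sd$, and $+\infty$ otherwise. Moreover, $Z$ contains an
$O$-curve if and only if $\w_Z$ is not empty.
\label{pr:Z}
\end{prop}

{\bf Proof.}
Call a test arc {\it relevant} unless it is an end arc and $G_0\equiv0$. The word
$\w^\circ_Z$ records the sign changes of $\sigma$ on the relevant arcs of $Z$.
Every $O$-curve between two relevant arcs has limit $0$. By
Lemma~\ref{lm:elem}{\bf(iii)}, a letter $\N$ gives infinitely many such curves,
and a letter $\Sd$ gives at least one.

Suppose that $\w^\circ_Z$ has no letter $\N$. Then no relevant arc of $Z$ with
$\sigma=-1$ lies below one with $\sigma=+1$. By Proposition~\ref{pr:key}, $Z$
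contains only finitely many $O$-curves with limit $0$. Two of them would enclose
infinitely many, so there is at most one.

Suppose further that $\w^\circ_Z$ is empty. By symmetry we may assume $\sigma=-1$
on all relevant arcs of $Z$. By \eqref{outer}, the lower side of $Z$ is a branch
of $\Hh$ or a relevant end arc, and it has $\sigma=-1$. If $Z$ contained an
$O$-curve with limit $0$, there would be infinitely many between it and this
side. So $Z$ contains none.

The last assertion follows if $G_0\not\equiv0$, and also for every Z-sector
bounded by two branches of $\Hh$. If $G_0\equiv0$, a Z-sector bounded by an end
arc has a nonempty word and contains $O$-curves by Lemma~\ref{lm:elem}{\bf(ii)}.
\qquad$\Box$

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{th:main}}

Summing Proposition~\ref{pr:Z} over the Z-sectors gives {\bf(i)}. Call a Z-sector
{\it occupied} if it contains an $O$-curve, that is, if its word is not empty.
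The region between two $O$-curves of one Z-sector is parabolic, since $\rho$ is
monotone on its orbits. It remains to study the region between two consecutive
occupied Z-sectors $Z<Z'$. Let $\Gamma$ be the upper side of $Z$ and $\Gamma'$
the lower side of $Z'$.

{\bf Step 1:} {\it The passage from $\Gamma$ to $\Gamma'$.}
The sign $\tau$ is constant between the last letter of $\w_Z$ and the first
letter of $\w_{Z'}$. Reversing time if necessary, which does not change the word,
we assume that it is $+1$. Then the flow crosses upward every branch of $\Hh$
from $\Gamma$ to $\Gamma'$.

Let $Y$ be a Z-sector between $Z$ and $Z'$. Oriented by decreasing $\rho$, orbits
enter $Y$ through one side. As $Y$ contains no $O$-curve, they leave through the
other side, at a smaller value of $\rho$. This defines a homeomorphism between
the germs of the two sides at $O$. Composing these maps or their inverses, we see
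that the flow carries the germ of $\Gamma$ at $O$ onto the germ of $\Gamma'$.

{\bf Step 2:} {\it The two ends of these orbits.}
Suppose that $\w_{Z'}$ begins with $\N$. Then $\sigma(\Gamma')=-1$, so $\Hh<0$ in
$Z'$. An orbit entering $Z'$ through $\Gamma'$ near $O$ is trapped between
$\Gamma'$ and an $O$-curve. It tends to $O$ in forward time.

Suppose that $\w_{Z'}$ begins with $\Sd$. Then $\Hh>0$ in $Z'$. On a segment
$\rho=\rho_1$ across $Z'$, the points whose backward orbits reach $\Gamma'$ form
an open interval adjacent to $\Gamma'$, which lies below all $O$-curves of $Z'$.
The backward orbit of its upper end point reaches neither side of $Z'$. It is
therefore the lowest $O$-curve $\gamma'$ of $Z'$. By continuous dependence, the
orbits entering through $\Gamma'$ near $O$ move away from $O$ along $\gamma'$.

In the same way, the orbits crossing $\Gamma$ near $O$ tend to $O$ in backward
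time if $\w_Z$ ends with $\N$. If $\w_Z$ ends with $\Sd$, they arrive along the
highest $O$-curve of $Z$.

{\bf Step 3:} {\it The count.}
By Steps 1 and 2, the region between $Z$ and $Z'$ gives one elliptic sector if
the two letters are $\N\N$, and one hyperbolic sector if they are $\Sd\Sd$. It is
parabolic if they differ. Inside one Z-sector the letters alternate, so every
pair $\N\N$ or $\Sd\Sd$ of $\w$ arises in this way. The parts of $\Omega$ below
the first and above the last occupied Z-sector contain no orbit tending to $O$.
The word is the same for all small $\delta$, so the sectors just found persist in
every thinner wedge. They are therefore exactly the e- and h-tsectors, which
proves {\bf(ii)}.

The h-tsectors split the orbits tending to $O$ into groups, one for each piece in
{\bf(iii)}. A piece without $\N$ is a single letter $\Sd$ and represents a single
orbit. A piece with $\N$ but without $\N\N$ represents adjacent parabolic
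regions, which merge into one p-tsector. In a piece containing $\N\N$, all
parabolic regions are absorbed into e-tsectors. This proves {\bf(iii)} and the
assertion on the order.
\qquad$\Box$

\subsection{Proofs of the corollaries}

{\bf Proof of Corollary~\ref{cor:global}.}
Take disjoint wedges around the zeros of $G_0$. Between two consecutive wedges,
$\G$ has a constant sign, equal to the sign $\tau$ of the two adjacent end arcs.
The circle $\rho=0$ is a regular orbit of \eqref{polar} there. So the flow
carries the germ of one end arc onto the germ of the other, and no orbit tends to
$O$ in this region. Steps 1--3 thus apply to any two cyclically consecutive
occupied Z-sectors. The statement on monodromy follows from
Theorem~\ref{th:main}{\bf(i)}.
\qquad$\Box$

{\bf Proof of Corollary~\ref{cor:bound}.}
Let $M$ be the number of occupied Z-sectors. Then
$\Ss^e_O+\Ss^h_O\le\max\{0,M-1\}$, and $\eta_O\le M$ if $\eta_O$ is finite. We
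show $M\le\min\{\ell,\tilde\ell+1\}$. Since $\Hh$ has at most $\tilde\ell$ real
branches, $M\le\tilde\ell+1$. This suffices if $\ell>\tilde\ell$.

If $\ell\le\tilde\ell$, choose $c>0$ with $|G_0|>2c|H_0|$ on
$0<|\theta|\le\delta$. Each of $\G\pm c\Hh$ has at most $\ell$ real branches, and
we may assume that it has no other zeros in $\Omega$. Near both sides of any
Z-sector we have $|F|>c$. An $O$-curve is bounded, so $|F|<c$ on it for
arbitrarily small $\rho$. Hence an occupied Z-sector contains at least two real
branches of $\G^2-c^2\Hh^2$, and $2M\le2\ell$. The last assertion is proved in
Example~\ref{eg:any}.
\qquad$\Box$

{\bf Proof of Corollary~\ref{cor:semi}.}
By \eqref{DF}, $F$ is monotone in $\theta$ in each Z-sector. It tends to
$\sigma\cdot\infty$ at a side which is a branch of $\Hh$. If $G_0\not\equiv0$,
then on the end arcs $F$ has the sign $\sigma$ and is bounded away from $0$.

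Let $G_0\not\equiv0$. If the two sides of $Z$ have the same $\sigma$, then $F$ is
bounded away from $0$ in $Z$. So $Z$ contains neither a branch of $\G$ nor an
$O$-curve. If they have opposite $\sigma$, then $Z$ contains exactly one branch
of $\G$, and $\w_Z$ is not empty. Hence exactly $n_\G$ Z-sectors are occupied.

Let $B\le0$. The positive difference of two solutions in a Z-sector does not
decrease as $\rho$ decreases. So $\w^\circ$ has no letter $\N$, by
Proposition~\ref{pr:Z}. If $G_0\not\equiv0$, we get $\w=\Sd^{n_\G}$. If
$G_0\equiv0$, then by monotonicity and \eqref{outer}, $\sigma$ changes from $+1$
to $-1$ along the relevant arcs of every Z-sector. So $\w=\N\,\Sd^{n_\Hh+1}\N$.

Let $B\ge0$. If $G_0\not\equiv0$, each occupied Z-sector has $\sigma=-1$ on its
lower side and $\sigma=+1$ on its upper side. If $G_0\equiv0$, this holds for all
$n_\Hh+1$ Z-sectors. The word of each such sector begins and ends with $\N$. When
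$n_\Hh\ge2$, one of them is bounded by two branches of $\Hh$, so $\w^\circ$
contains $\N$.

In each case Theorem~\ref{th:main} gives the stated numbers.
\qquad$\Box$

{\bf Proof of Corollary~\ref{cor:crit}.}
There are two Z-sectors, and $F$ increases with $\theta$ in both. It tends to
$+\infty$ just below $\alpha$ and to $-\infty$ just above. By \eqref{outer}, each
$\w^\circ_Z$ has even length. Hence $\eta_O$ is $0$ or $+\infty$, and it suffices
to decide whether an $O$-curve with limit $0$ exists.

By {\bf(a)}, the rational function $R:=g/h$ has a pole at $c_1$. It is a limit of
increasing functions on either side of $c_1$. So it has no other real pole, it is
strictly increasing on both sides, and
\begin{equation}
F(\rho,\rho^ty)=\rho^{p-q}(R(y)+o(1))
\label{R}
\end{equation}
locally uniformly for $y\in\mathbb R\setminus\{c_1\}$.

If $p>q+t$, then $\sigma(\frac12c_1\rho^t)=-\sgn c_1$. By
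Lemma~\ref{lm:elem}{\bf(iii)}, infinitely many $O$-curves lie between this arc and
$\alpha$. From now on let $p\le q+t$.

{\bf Claim.} {\it For all but finitely many $s\in(0,t)$ we have
$\pm F(\rho,\pm\rho^s)\le\rho^{s+1/2}$.}

We treat the upper sign. Apart from finitely many $s$, we have
$F(\rho,\rho^s)\sim C(s)\rho^{v(s)}$ with $C(s)\ne0$. The function $v$ is
continuous and piecewise linear. Its slopes are nonzero integers by {\bf(b)}, and
$v(0^+)\ge1$ because $G_0\equiv0$. If $C(s)<0$, there is nothing to prove. If
$C(s)>0$, the monotonicity of $F$ shows that $v$ is nondecreasing on $(0,s)$. Its
slopes there are at least $1$, so $v(s)\ge s+1$. This proves the Claim.

It follows that $R$ has no real zero. Indeed, a zero to the right of $c_1$ would
give $F(\rho,\rho^s)\ge C\rho^{p-q}\ge C\rho^t$ with $C>0$ for all $s<t$. This
contradicts the Claim for $s$ near $t$. A zero to the left is excluded likewise.

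Put $f:=R$ if $p<q+t$, and $f:=R-ty$ if $p=q+t$. In the first case $f$ has no
real zero. In the second case, by {\bf(a)} and $R(0)\neq0$, its real zeros are
exactly the nonzero real roots of $g-tyh$. We show that $\eta_O>0$ if and only if
$f$ has a real zero.

Let $\gamma$ be an $O$-curve with limit $0$, and let $c$ be the limit of
$y:=\gamma/\rho^t$. Suppose $c=+\infty$, and put
$s_0:=\lim\log\gamma/\log\rho\le t$. If $s_0>0$, choose $s$ slightly below $s_0$.
Then $D\gamma\le F(\rho,\rho^s)\le\rho^{s+1/2}$, so $\gamma=O(\rho^{s+1/2})$, a
contradiction. If $s_0=0$, then $D\gamma\le F(\rho,\delta/2)=O(\rho)$, again a
contradiction. Likewise $c\ne-\infty$. If $c=c_1$, then \eqref{R} and
monotonicity give $|Dy|\to\infty$, which is impossible. So
$Dy=\rho^{p-q-t}(f(c)+o(1))$, and the convergence of $y$ forces $f(c)=0$.

Conversely, let $f(c)=0$. Then $p=q+t$ and $h(c)\ne0$, so near $c$ the error in
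\eqref{R} is bounded by a positive power of $\rho$. For small $\kappa>0$, on the
arcs $\psi=\rho^t(c\pm\rho^\kappa)$ we have
$$
F-D\psi=\pm\big(f'(c)-\kappa+o(1)\big)\rho^{t+\kappa}.
$$
These signs are opposite, so Lemma~\ref{lm:elem}{\bf(iii)} gives an $O$-curve
between the two arcs.
\qquad$\Box$

\section{Applications}

\begin{eg}
{\rm
Consider
\begin{equation}
\dot x=xA-yC,\qquad \dot y=yA+xC,\qquad A:=2y^3+2x^4y+x^6 .
\label{eg1}
\end{equation}
In polar coordinates $\Hh=A/\rho^3$ and $\G=C/\rho^3$. The principal part of
$\Hh$ is $2\theta^3+2\rho^2\theta+\rho^3$. So $\Hh$ has one real branch, and in
Corollary~\ref{cor:crit} we have $t=1$, $q=3$ and $h=2y^3+2y+1$. For
$g_0:=-(y^2+y+1)$,
\begin{equation}
g_0'h-g_0h'=2y^2(y+1)^2+y^2+(y-1)^2>0 .
\label{pos}
\end{equation}
Let $P(\rho,\theta)$ be the positive definite quartic form obtained by
homogenizing \eqref{pos}. For both choices of $C$ below, $O$ is isolated and
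$G_0\equiv0$.

{\bf(1)} Let $C=-x^2(y^2+x^2y+x^4)$. The principal part of $\G$ is
$-\rho(\theta^2+\rho\theta+\rho^2)$, and $B=\rho P\,(1+o(1))>0$. Conditions
{\bf(a)} and {\bf(b)} hold, and $p=3<q+t$. Hence $\eta_O=0$.

This system satisfies conditions (P2), (Q), (S) and (H4) of \cite{ZCZ}, with
$C_0=2$ and $N(\Hh)=1$. The first and last vertex coefficients of $\G$ are both
$-1$. For vertex coefficients of equal sign, the last part of
\cite[Theorem~2.2]{ZCZ} asserts $\eta_O=+\infty$. That clause should therefore be
replaced by Corollary~\ref{cor:crit}.

{\bf(2)} Let $C=y^4-bx^3(y^2+x^2y+x^4)$ with $b>0$. The principal part of $\G$ is
$\rho\theta^4-b\rho^2(\theta^2+\rho\theta+\rho^2)$, and
$B=(2\rho\theta^6+b\rho^2P)(1+o(1))>0$. Conditions {\bf(a)} and {\bf(b)} hold and
$p=4=q+t$. This is the situation of \cite[Remark~2.2]{ZCZ}. We have
$$
g-yh=-\big(2y^4+(b+2)y^2+(b+1)y+b\big).
$$
For $b=1$ there is no real root, so $\eta_O=0$. For $b=1/16$ the polynomial is
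positive at $y=-1/4$ and negative at $y=0$, so $\eta_O=+\infty$.
}
\end{eg}

In the next two examples we use the chart $x=\rho$, $y=\rho\theta$.

\begin{eg}
{\rm
Let $k\ge1$, $h(y):=\prod_{i=1}^k(y-i)$ and $\Pi:=\prod_{i=1}^k(y-ix^2)$. Let $R$
be a polynomial of degree less than $k$ with $R(1)\cdots R(k)\ne0$. The
polynomial system
$$
\dot x=x\Pi,\qquad \dot y=2y\Pi+x^{2k+3}R(y/x^2)
$$
has an isolated singular point at $O$, with $\ell=k+1$ and $\tilde\ell=k$. Here
$\Hh=\prod_i(\theta-i\rho)$ and
$$
F=\theta+\rho^2\,R(\theta/\rho)/h(\theta/\rho).
$$
For $c\notin\{1,\dots,k\}$ we get $\sigma(c\rho\pm\rho^{3/2})=\mp1$. By
Lemma~\ref{lm:elem}{\bf(iii)}, all $k+1$ Z-sectors are occupied. The branch
$\theta=i\rho$ has $\sigma=\sgn(R(i)h'(i))$ as a side of the upper Z-sector, and
the opposite sign as a side of the lower one. So it separates two letters $\N\N$
if $R(i)h'(i)<0$, and two letters $\Sd\Sd$ if $R(i)h'(i)>0$. By interpolation the
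signs of $R(1),\dots,R(k)$ can be prescribed freely. Thus all $2^k$ sequences of
e- and h-tsectors occur. Only two of them are compatible with a semi-definite
bracket.
}
\label{eg:any}
\end{eg}

\begin{eg}
{\rm
For an integer $q\ge2$ and a real $c$, consider
$$
\dot x=x^{q+2},\qquad \dot y=(y-x^2)^2+2x^{q+3}+c\,x^{2q+2}.
$$
With $z:=\theta-\rho$ we find $\Hh=\rho^q$,
$\G=z^2-\rho^qz+\rho^{q+1}+c\rho^{2q}$, and
$$
B=\rho^q(2z-\rho^q),\qquad
\J=2\rho^{2q}\big(z^2-(q+1)\rho^qz+c\rho^{2q}\big).
$$
The bracket changes sign, and $c$ does not appear in the principal parts. Along
an arc $\varphi=\rho+\beta\rho^q$, the two series in \eqref{ab} are
\begin{equation}
u^2+(2\beta-1)\rho^qu+\big(\beta^2-(q+1)\beta+c\big)\rho^{2q}
\qquad\mbox{and}\qquad \rho^qu .
\label{eg3}
\end{equation}
Put $c_*:=(q+1)^2/4$. If $c\ge c_*$, one base arc suffices, with $\beta=(q+1)/2$.

For $c>c_*$ the vertices are $(0,2)$ and $(2q,0)$, and all signs $\tau$ are $+1$.
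The word is empty and $\eta_O=0$.

For $c=c_*$ the vertices are $(0,2)$ and $(q,1)$. At the second one,
$a_{ij}-tb_{ij}=q-t<0$ for $t>q$. The signs $\tau$, read upward, are
$+,+,+,-,+,+$. So $\w=\Sd\N$.

For $c<c_*$ there are two base arcs, given by the two real roots $\beta$ of
$\beta^2-(q+1)\beta+c$, and the same computation gives $\w=\Sd\N\Sd\N$.

Hence for $c\le c_*$ we have $\eta_O=+\infty$, one p-tsector and no other
tsector. The threshold is a form of Kneser's classical oscillation constant.

This example also shows why $\J$ is needed. For $c=c_*$, the real parts of the
roots of $\G$, $\Hh$ and $B$ give only the arc with $\beta=1/2$. Along it the
first series in \eqref{eg3} is $u^2+q^2\rho^{2q}/4$. All signs would be $+1$, and
the infinite family of orbits would be missed.
}
\end{eg}

\end{document}
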